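\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zs}{0^\sharp}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dP}{\text{-}\Pi^1_1}

\title{Winning Strategies for Differences of Co-analytic Sets\\
Need Not Compute $\zs$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming that $\zs$ exists, we prove a basis theorem for winning strategies in
lightface games below level $\omega^2$ of the difference hierarchy on $\Pi^1_1$.
Given a countable ordinal $\theta$ and countably many non-constructible reals,
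there is a winning strategy $\tau$ such that none of these reals lies in
$L_\theta[\tau]$. In particular, a winning strategy for the universal analytic
game need not compute $\zs$, which answers a question of Manthe. The reals
computed by all such strategies are exactly the constructible ones, uniformity
cannot be dropped from Martin's characterisation of the degree of $\zs$, and the
bound $\omega^2$ is exact.
\end{abstract}

\section{Introduction}

Our goal is the theorem below. Here $\cD$ is the union of the lightface classes
$\alpha\dP$ for $\alpha<\omega^2$, and Section~\ref{sec:prelim} explains the
remaining terminology.

\begin{thm}\label{thm:main}
Suppose that $\zs$ exists.
\begin{enumerate}
\item Let $G$ be a $\cD$-game, $\theta$ a countable ordinal and $Z$ a countable
set of non-constructible reals. Then $G$ has a winning strategy $\tau$ with
$L_\theta[\tau]\cap Z=\varnothing$.
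\item A real is recursive in every winning strategy for the universal analytic
game if and only if it is constructible. Moreover, for each countable
$\theta>\omega$ this game has winning strategies $\tau,\tau'$ such that the reals
of $L_\theta[\tau]\cap L_\theta[\tau']$ are exactly the constructible reals.
\item There is a real which computes a winning strategy for every $\cD$-game and
does not compute $\zs$.
\item There is a determined $\omega^2\dP$ game all of whose winning strategies
compute $\zs$.
\end{enumerate}
\end{thm}

Part 1 is the central result. Part 4 is an immediate consequence of a theorem of
Martin, recorded to show that the range of part 1 cannot be enlarged.

The connection between these games and $\zs$ goes back to Martin's proof of
analytic determinacy \cite{Martin70}, which he later extended up the difference
hierarchy (see \cite{MartinBook,DuBose}). Harrington \cite{Harrington} proved the
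converse from the bottom level alone.

\begin{thm*}[Martin, Harrington]
The existence of $\zs$, the determinacy of all $\Sigma^1_1$ games and the
determinacy of all $\cD$-games are equivalent.
\end{thm*}

Harrington's proof shows that $\zs\in L[\tau]$ whenever $\tau$ is a winning
strategy for a certain analytic game, but it does not say how $\zs$ is to be read
off from $\tau$. When all of $\cD$ is available at once there is a precise answer
\cite[Theorem 3.7]{Martin83}; we quote the formulation in
\cite[Remark 3.7]{Manthe}.

\begin{thm*}[Martin]
A real computes $\zs$ if and only if it uniformly computes winning strategies for
all $\cD$-games.
\end{thm*}

In the same remark Manthe asks whether every winning strategy for the universal
analytic game already computes $\zs$. The closest earlier results concern weak
base theories. Cheng and Schindler \cite{ChengSchindler} showed that Harrington's
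principle does not yield $\zs$ in second- or third-order arithmetic, and Manthe
\cite{Manthe} showed that in second-order arithmetic the determinacy of the
particular game used in the classical proofs does not yield it either. Those
theorems produce models without $\zs$. Manthe's question is about actual winning
strategies in $\mathsf{ZFC}$, each of which does construct $\zs$.

Theorem~\ref{thm:main} gives a negative answer, at every level below $\omega^2$.
It also shows that the stage at which $\zs$ enters $L[\tau]$ has no countable
bound as $\tau$ varies, and that the word ``uniformly'' is needed in Martin's
theorem.

A winning strategy for the universal analytic game cannot lie in a set-generic
extension of $L$. We shall see that it can nevertheless behave generically with
respect to all Borel statements of bounded rank. Theorem~\ref{thm:main} will be
derived from the following result, in which the sentences are infinitary
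propositional statements about a strategy.

\begin{thm}\label{thm:forcing}
Suppose that $\zs$ exists, that $II$ has a winning strategy in the $\cD$-game
$G$, and that $\theta>\omega$ is a countable limit ordinal. Then there are a
non-empty preorder $\bS$ and a relation $c\Vdash\varphi$ between elements of
$\bS$ and sentences in $L_\theta$ such that:
\begin{enumerate}
\item if $c\Vdash\varphi$ and $c'\leq c$ then $c'\Vdash\varphi$;
\item $c\Vdash\neg\varphi$ if and only if no $c'\leq c$ forces $\varphi$;
\item for each $c$, the set of sentences forced by $c$ belongs to $L$;
\item if $c_0\geq c_1\geq\cdots$ and, for each sentence $\varphi\in L_\theta$,
some $c_l$ forces $\varphi$ or $\neg\varphi$, then there is a winning strategy
$\tau$ for $II$ in $G$ such that a sentence in $L_\theta$ is true of $\tau$
exactly when some $c_l$ forces it.
\end{enumerate}
\end{thm}

The idea is as follows. A collapse extension of $L$ contains a strategy which
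succeeds against all ordinal moves in Martin's auxiliary game. We use independent
copies of this generic strategy on different branches of the game tree. The
forcing condition used along a branch may depend on indiscernibles standing for
the opponent's ordinal moves, and this is what makes the resulting strategy
winning in $V$. On the other hand, the sentences of bounded rank which are forced
depend on only a small amount of information about each condition, and that
information is the same for all choices of indiscernibles.

The auxiliary game and its analysis by indiscernibles are Martin's. The principle
that forcing a statement of bounded rank depends on a bounded part of the
condition is familiar from Steel \cite{Steel} and Stern \cite{Stern}, and our
version of it for several branches at once is in the style of Feferman and Vaught
\cite{FV}.

Section~\ref{sec:prelim} fixes the auxiliary game. Section~\ref{sec:cert}
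produces the generic strategy, and Section~\ref{sec:strat} proves
Theorem~\ref{thm:forcing}. The four parts of Theorem~\ref{thm:main} are deduced
in Section~\ref{sec:individual}, which uses the earlier sections only through
Theorem~\ref{thm:forcing} and Lemmas~\ref{lem:normal} and~\ref{lem:ramified}.

\section{Preliminaries}\label{sec:prelim}

We assume throughout that $\zs$ exists. Games are played on $\omega$, with $I$
moving at even times and $II$ at odd times. A strategy for $II$ is a function
$\tau$ which assigns a reply $\tau(a)$ to each non-empty finite sequence $a$ of
moves by $I$. Silver indiscernibles are treated in \cite[\S9]{Kanamori}, and the
higher recursion theory we need is in \cite{Sacks}.

\subsection{The Difference Hierarchy}

Let $\alpha\leq\omega^2$. A set $A\subseteq\omega^\omega$ is $\alpha\dP$ if there
is a uniformly $\Pi^1_1$ sequence $\langle B_\beta\mid\beta<\alpha\rangle$ such
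that, with $B_\alpha=\varnothing$,
\[
x\in A\iff\text{the least $\beta$ with $x\notin B_\beta$ is odd.}
\]
A \emph{$\cD$-game} is a game with payoff set in $\cD$. In the \emph{universal
analytic game}, $I$ names an index for a $\Sigma^1_1$ set, $II$ chooses which
side to take in the game with that payoff, and they then play it. Its payoff is a
Boolean combination of $\Pi^1_1$ sets, so it is a $\cD$-game.

Say that a game is in \emph{normal form} if there are $N\geq1$ and a uniformly
$\Pi^1_1$ sequence $\langle A_\beta\mid\beta<\omega\cdot N\rangle$ such that $II$
wins the play $x$ exactly when
\[
x\in\textstyle\bigcap_\beta A_\beta,\quad\text{or the least $\beta$ with
$x\notin A_\beta$ is even.}
\]

\begin{lem}\label{lem:normal}
Every $\cD$-game is in normal form. If $I$ has a winning strategy in a $\cD$-game
$G$, then $II$ has one in a $\cD$-game $G'$ such that, for each winning strategy
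$\tau$ in $G'$, the map $a\mapsto\tau(\langle0\rangle{}^\frown a)$ is a winning
strategy for $I$ in $G$.
\end{lem}

\begin{proof}
Let $\langle B_\beta\mid\beta<\alpha\rangle$ define the payoff, take
$\omega\cdot N>\alpha$, and put $B_\beta=\varnothing$ for $\beta\geq\alpha$.
Then $A_\beta=B_\beta$ gives the normal form. For the second assertion, let $G'$
be $G$ preceded by an idle move, so that the players exchange roles. It is a
$\cD$-game because $\cD$ is closed under complements: replacing
$\langle B_\beta\rangle$ by the sequence with $\omega^\omega$ in position
$\omega i$ and $B_{\omega i+j}$ in position $\omega i+j+1$ reverses the parity of
the first failure.
\end{proof}

Until the end of Section~\ref{sec:strat} we fix a game $G$ in normal form in
which $II$ has a winning strategy, and a countable limit ordinal
$\theta>\omega$.

\subsection{The Auxiliary Game}

We call the ordinals $\beta<\omega\cdot N$ \emph{levels}, and say that
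$\omega i+j$ lies in \emph{block} $i$. Even levels belong to $I$ and odd levels
to $II$. Fix a recursive map $\ell:\omega\to\omega\cdot N$ such that $\ell(m)$
has the parity of $m$, each level is taken infinitely often, and the levels of
any one block make their first appearances in increasing order. We refer to
$\ell(m)$ as the level of the time $m$.

Using Kleene--Brouwer orderings, assign recursively to each $u\in\omega^{<\omega}$
a linear order $\prec_u$ of $\{0,\dots,|u|\}$, so that $\prec_u$ extends
$\prec_v$ when $u$ extends $v$, and so that for each $x\in\omega^\omega$ the
union $\prec_x$ of the orders $\prec_{x\res m}$ has these properties:
\begin{itemize}
\item if $\ell(m)<\ell(m')$ then $m\prec_x m'$;
\item the first time of each level is the $\prec_x$-largest time of that level;
\item the times of level $\beta$ are well-ordered by $\prec_x$ if and only if
$x\in A_\beta$.
\end{itemize}

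Put $\kappa_0=0$, $\kappa_i=\aleph_i$ for $1\leq i\leq N$, and
$\lambda=\aleph_{N+1}$, all computed in $V$. A sequence
$\langle\alpha_j\mid j\in S\rangle$ with $S\subseteq\{0,\dots,|u|\}$ is
\emph{legal for $u$} if $\kappa_i\leq\alpha_j<\kappa_{i+1}$ whenever $\ell(j)$
lies in block $i$, and
\[
\alpha_j<\alpha_{j'}\iff j\prec_u j'\qquad(j,j'\in S).
\]
For such a sequence, $\vec\alpha\res m$ is its restriction to the times $j<m$.

In the auxiliary game $G^*$, the player who moves at time $m$ plays an integer
$x(m)$ and an ordinal $\alpha_m$, and the sequence of that player's own ordinals
must remain legal for $x\res m$. A player with no legal move loses, and infinite
runs are won by $II$. This is a closed game belonging to $L$, and it is definable
there from $\kappa_1,\dots,\kappa_N$.

\subsection{Indiscernibles}

Every uncountable cardinal $\kappa$ is a Silver indiscernible, has $\kappa$
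indiscernibles below it, and satisfies $L_\kappa\prec L$. Every indiscernible is
inaccessible in $L$. Fix an indiscernible $\iota$ with $\theta<\iota<\omega_1$,
and let $J$ be the set of indiscernibles strictly between $\iota$ and $\lambda$.
We use indiscernibility and remarkability in the following standard form.

\begin{fact}\label{fact:silver}
Let $a\in L_\iota$.
\begin{enumerate}
\item Increasing tuples from $J$ of equal length satisfy the same formulas in
$L_\lambda$ with parameter $a$.
\item Let $t$ be a Skolem term of $L_\lambda$, and let $\vec v{}^\frown\vec w$
and $\vec v{}^\frown\vec w'$ be increasing tuples from $J$ of equal length. If
$t(a,\vec v,\vec w)$ is an ordinal below $\min\vec w$, then
$t(a,\vec v,\vec w)=t(a,\vec v,\vec w')$. Hence this ordinal is below the least
member of $J$ above $\vec v$.
\end{enumerate}
\end{fact}

Call a member of $L_\lambda$ \emph{simple} if it is definable in $L_\lambda$ from
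$\kappa_1,\dots,\kappa_N$ and an element of $L_\iota$.

\begin{dfn}
Let $P$ be one of the players and $u\in\omega^{<\omega}$. A \emph{sample for $u$
against $P$} is a sequence $\vec\xi$ of members of
$J\setminus\{\kappa_1,\dots,\kappa_N\}$, indexed by the times $j<|u|$ at which
the opponent of $P$ moves, which is legal for $u$. It is \emph{spread} if its
entries are limit points of $J$.
\end{dfn}

Spread samples exist for every $u$, and a spread sample for $u$ extends to a
sample for any extension of $u$. Any two samples for $u$ are arranged in the same
way relative to $\kappa_1,\dots,\kappa_N$. So Fact~\ref{fact:silver}(1) gives:
\begin{equation}\label{eq:constant}
\parbox{0.8\textwidth}{if a simple function takes a value in $L_\iota$ at one
sample for $u$, then it takes that value at every sample for $u$.}
\end{equation}

\subsection{Sentences}

The \emph{sentences} are generated in $L$ from atomic sentences $[a\mapsto i]$,
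meaning $\tau(a)=i$, by negation and by disjunction over arbitrary sets in $L$.
Atomic sentences have rank $0$, and the rank of any other sentence is the least
ordinal above the ranks of its immediate subsentences. The sentences in
$L_\theta$ form a countable set, closed under subsentences and negation, and all
have rank below $\theta$.

\begin{lem}\label{lem:ramified}
For each countable $\eta$ there is a countable limit $\eta'>\omega$ such that,
for every strategy $\tau$, each $y\subseteq\omega$ in $L_\eta[\tau]$ has the form
$\{j\mid\tau\vDash\varphi_j\}$ for some sequence of sentences
$\langle\varphi_j\mid j<\omega\rangle\in L_{\eta'}$.
\end{lem}

\begin{proof}
This is the usual translation of the ramified language. Each element of
$L_\eta[\tau]$ is the value of a ramified term of level below $\eta$. By
recursion in $L$, convert each ranked statement about these terms into a
sentence with the same truth value for every $\tau$, replacing an existential
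quantifier over a level by a disjunction over the terms of that level. The whole
translation is definable in $L$ from $\eta$, so it lies in $L_{\omega_1}$. Take
$\eta'$ large enough.
\end{proof}

\section{Obtaining Certificates}\label{sec:cert}

We begin with Martin's independence argument. It is stated for a single play,
because later the functions involved will vary from one play to another.

\begin{lem}\label{lem:integration}
Let $x\in\omega^\omega$, let $P$ be a player, and for each time $j$ at which $P$
moves let $o_j$ be a simple function. Suppose that, for arbitrarily large $k$ and
for every sample $\vec\xi$ for $x\res k$ against $P$, the sequence
\[
\langle o_j(\vec\xi\res j)\mid j<k,\ \text{$P$ moves at time $j$}\rangle
\]
is legal for $x\res k$. Then the least $\beta$ with $x\notin A_\beta$, if there
is one, does not belong to $P$.
\end{lem}

\begin{proof}
Let $\beta$ be a level belonging to $P$, say in block $i$, and suppose that
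$x\in A_{\beta'}$ for all $\beta'<\beta$. We show that $x\in A_\beta$.

The opponent's times of level below $\beta$ are well-ordered by $\prec_x$. Fix an
order-preserving map $h$ from these times into $J$ which sends times in block
$i'$ into $(\kappa_{i'},\kappa_{i'+1})$. Call a sample \emph{good} if it is a
sample for $x\res k$, with $k$ as in the hypothesis, and agrees with $h$ on the
levels below $\beta$. The range of $h$ is countable, so there is room above it in
each block, and there are good samples for arbitrarily large $k$.

Let $j$ be a time of level $\beta$. We claim that $o_j(\vec\xi\res j)$ is the
same for all good samples $\vec\xi$ with $k>j$. Let $j_0\leq j$ be the first time
of level $\beta$. By legality,
\[
o_j(\vec\xi\res j)\leq o_{j_0}(\vec\xi\res j_0)<\kappa_{i+1}.
\]
By the choice of $\ell$, the entries of $\vec\xi\res j_0$ in block $i$ all have
level below $\beta$. Let $\zeta$ be the least member of $J$ above $\kappa_i$ and
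above those entries. Fact~\ref{fact:silver}(2), with the upper tuple beginning at
$\kappa_{i+1}$, gives $o_{j_0}(\vec\xi\res j_0)<\zeta$. Every entry of $\vec\xi$
of level above $\beta$ is at least $\zeta$.

Now divide the arguments of $o_j(\vec\xi\res j)$ into two tuples. The lower one
consists of $\kappa_1,\dots,\kappa_i$ and the entries of level below $\beta$. The
upper one consists of $\kappa_{i+1},\dots,\kappa_N$ and the entries of level
above $\beta$. We have just shown that the value lies below the upper tuple. The
lower tuple is the same for all good samples, so the claim follows from
Fact~\ref{fact:silver}(2).

Assign to each time $j$ of level $\beta$ this common value. Any two such times
can be compared using one good sample, so by legality the assignment preserves
$\prec_x$. Thus level $\beta$ is well-ordered, and $x\in A_\beta$.
\end{proof}

A certificate turns a strategy in $G$ into a winning strategy in $G^*$ whose
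integer moves ignore the opponent's ordinals.

\begin{dfn}
Let $\tau$ be a strategy for $II$. A \emph{certificate} for $\tau$ is a function
$O$ assigning an ordinal $O(u,\vec\alpha)$ to each position $u$ of odd length
consistent with $\tau$ and each sequence $\vec\alpha$, indexed by the even times
below $|u|$, which is legal for $u$. We require that, for all such $u$ and
$\vec\alpha$, the sequence
\[
\langle O(u\res j,\vec\alpha\res j)\mid j\leq|u|,\ j\text{ odd}\rangle
\]
is legal for $u$.
\end{dfn}

Let $\bP$ be the forcing $\operatorname{Col}(\omega,\kappa_N)$.

\begin{lem}\label{lem:certificate}
There are simple $\bP$-names $\dot\tau,\dot O$ such that, over $L$, the trivial
condition forces that $\dot\tau$ is a strategy for $II$ with certificate
$\dot O$.
\end{lem}

\begin{proof}
The game $G^*$ is determined in $L$. Let $P$ be the winner and $\sigma$ the
$<_L$-least winning strategy, which is simple. It remains winning in $V$, by the
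absoluteness of well-foundedness.

We define by recursion a strategy $\tau_0$ for $P$ in $G$ with the following
property. If $u$ is consistent with $\tau_0$ and $\vec\xi$ is a sample for $u$
against $P$, and the opponent plays the integers given by $u$ together with the
ordinals $\vec\xi$, then $\sigma$ replies legally and with the integers given by
$u$. The opponent's moves are legal because $\vec\xi$ is a sample, so $\sigma$
always has a legal reply. The integer part of that reply is independent of the
sample by \eqref{eq:constant}, and we take it as the move of $\tau_0$. Along any
play $x$ by $\tau_0$, the ordinal parts of the replies are simple functions
satisfying the hypothesis of Lemma~\ref{lem:integration}.

Suppose that $P=I$, and let $x$ be a play by $\tau_0$. If $x$ belonged to every
$A_\beta$, then $\prec_x$ would be a well-order. We could then assign
indiscernibles legally to all of $II$'s times at once, and obtain an infinite run
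consistent with $\sigma$, which is impossible. So there is a least $\beta$ with
$x\notin A_\beta$, and it is odd by Lemma~\ref{lem:integration}. Thus $\tau_0$ is
winning for $I$ in $G$, contrary to our assumption on $G$.

So $P=II$. Choose an increasing map $h:\kappa_N\to J$ which sends each interval
$[\kappa_i,\kappa_{i+1})$ into $(\kappa_i,\kappa_{i+1})$. If $\vec\alpha$ is
legal for $u$ then $h\circ\vec\alpha$ is a sample for $u$. Let $O(u,\vec\alpha)$
be the ordinal with which $\sigma$ replies to $u$ and $h\circ\vec\alpha$. This is
a certificate for $\tau_0$.

Let $g$ be $\bP$-generic over $V$. The existence of a strategy with a certificate
is $\Sigma^1_1$ in a real of $L[g]$ coding $\kappa_1,\dots,\kappa_N$. It holds in
$V[g]$, hence in $L[g]$, and by homogeneity it is forced over $L$ by the trivial
condition. Take the $<_L$-least pair of names for witnesses.
\end{proof}

\section{Strategies from Indiscernibility}\label{sec:strat}

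Fix $\dot\tau$ and $\dot O$ as in Lemma~\ref{lem:certificate}. From now on all
samples are samples against $II$.

\subsection{The Forcing}

To have only finitely many branches at each stage, we code $I$'s moves in binary.
For $a=\langle a_0,\dots,a_{r-1}\rangle$ let
$a^*=0^{a_0}1\cdots0^{a_{r-1}}1$. Each $s\in2^{<\omega}$ consists of a unique
$a^*$ followed by zeros, and we write $\hat s=a$. Let $\dot f$ name the function
$s\mapsto\dot\tau(\hat s)$, with value $0$ when $\hat s$ is empty.

\begin{dfn}
A condition in $\bD$ is a triple $d=(k,f,\langle p_s\mid s\in2^k\rangle)$, where
$f:2^{\leq k}\to\omega$ and each $p_s\in\bP$ forces $\dot f(t)=f(t)$ for all
$t\subseteq s$. We call $k$ its \emph{depth}. A condition
$(m,f',\langle q_t\mid t\in2^m\rangle)$ \emph{extends} $d$ if $m\geq k$,
$f'\supseteq f$, and $q_t\leq p_{t\res k}$ for all $t$.
\end{dfn}

Note that the conditions $p_s$ need not be compatible with one another. The order
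$\bD$ belongs to $L$. Every condition has extensions of every greater depth,
since we may extend $p_s$ to decide $\dot f(s^\frown0)$ and, separately, to decide
$\dot f(s^\frown1)$.

Define a relation between conditions $d=(k,f,\vec p)$ and sentences, by recursion
in $L$:
\begin{align*}
d\Vdash[a\mapsto i]&\iff |a^*|\leq k\text{ and }f(a^*)=i,\\
d\Vdash\textstyle\bigvee\Phi&\iff d\Vdash\varphi\text{ for some }\varphi\in\Phi,\\
d\Vdash\neg\varphi&\iff\text{no extension of $d$ forces $\varphi$.}
\end{align*}
Forced sentences remain forced in extensions, and no condition forces both
$\varphi$ and $\neg\varphi$.

\subsection{Types}

Let $s\in2^{<\omega}$ and $p\in\bP$. A \emph{local extension} of $(s,p)$ is a
triple $(m,g,\vec q)$ such that:
\begin{itemize}
\item $m\geq|s|$, and $g$ maps $\{t\in2^{\leq m}\mid s\subsetneq t\}$ into
$\omega$;
\item $\vec q=\langle q_t\mid s\subseteq t\in2^m\rangle$, where $q_t\leq p$ and
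$q_t$ forces $\dot f(t')=g(t')$ whenever $s\subsetneq t'\subseteq t$.
\end{itemize}
An extension of $(k,f,\vec p)$ of depth $m$ amounts to an independent choice, for
each $s\in2^k$, of a local extension of $(s,p_s)$ with first coordinate $m$.

\begin{dfn}
For $\delta\leq\theta$, the type $\tp_\delta(s,p)$ is the set of all tuples
\[
\bigl(\gamma,m,g,\langle\tp_\gamma(t,q_t)\mid s\subseteq t\in2^m\rangle\bigr),
\]
where $\gamma<\delta$ and $(m,g,\vec q)$ is a local extension of $(s,p)$. We say
that the local extension \emph{realises} the tuple. Write
$(k,f,\vec p)\equiv_\delta(k',f',\vec p\,')$ if $k=k'$, $f=f'$, and
$\tp_\delta(s,p_s)=\tp_\delta(s,p'_s)$ for every $s\in2^k$.
\end{dfn}

The function $(\delta,s,p)\mapsto\tp_\delta(s,p)$ is simple. By induction,
$\tp_\delta(s,p)$ has set-theoretic rank at most $\omega\cdot(\delta+2)$. Since
$\iota>\theta$ is inaccessible in $L$, \emph{every type belongs to $L_\iota$}.
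Also, $\tp_\gamma(s,p)$ can be read off from $\tp_\delta(s,p)$ when
$\gamma\leq\delta$, so $\equiv_\delta$ implies $\equiv_\gamma$.

\begin{lem}\label{lem:invariance}
If $d\equiv_\delta d'$, then $d$ and $d'$ force the same sentences of rank at
most $\delta$.
\end{lem}

\begin{proof}
First observe that if $e\leq d$ and $\gamma<\delta$, then there is $e'\leq d'$
with $e'\equiv_\gamma e$. Indeed, for each $s$, the part of $e$ above $s$ is a
local extension of $(s,p_s)$. It realises a member of $\tp_\delta(s,p_s)$ with
first coordinate $\gamma$. Some local extension of $(s,p'_s)$ realises the same
tuple, and together these local extensions form $e'$.

Now argue by induction on sentences. The atomic case holds because $d$ and $d'$
have the same $f$, and disjunctions are immediate. Let $\varphi$ have rank
$\gamma<\delta$. If some $e\leq d$ forces $\varphi$, then so does the
corresponding $e'\leq d'$, by the induction hypothesis. By symmetry, $d$ forces
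$\neg\varphi$ if and only if $d'$ does.
\end{proof}

\subsection{Schemes}

Given $f:2^{\leq k}\to\omega$ and $s\in2^k$, let $u_s$ be the position of length
$2|\hat s|$ in which $I$ plays $\hat s$ and $II$ answers each non-empty
$a\subseteq\hat s$ by $f(a^*)$.

\begin{dfn}\label{dfn:scheme}
A \emph{scheme} $c$ consists of a depth $k$, a function $f:2^{\leq k}\to\omega$
and, for each $s\in2^k$, simple functions $\pi_s$ and $o_{s,j}$ (for odd
$j<|u_s|$). We require that, for each sample $\vec\xi$ for $u_s$, the value
$\pi_s(\vec\xi)$ is a condition in $\bP$ which forces:
\begin{enumerate}
\item $\dot f(t)=f(t)$ for all $t\subseteq s$;
\item $\dot O(u_s\res j,\vec\xi\res j)=o_{s,j}(\vec\xi\res j)$ for all odd
$j<|u_s|$.
\end{enumerate}
An \emph{instance} of $c$ is a condition
$(k,f,\langle\pi_s(\vec\xi_s)\mid s\in2^k\rangle)\in\bD$, where each $\vec\xi_s$
is a sample for $u_s$.

A scheme $c'$, with components $m,f',\pi'_t,o'_{t,j}$, \emph{extends} $c$ if
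$m\geq k$, $f'\supseteq f$ and, whenever $s\in2^k$ and $s\subseteq t\in2^m$:
\begin{enumerate}
\item[3.] $o'_{t,j}=o_{s,j}$ for all odd $j<|u_s|$;
\item[4.] $\pi'_t(\vec\xi)\leq\pi_s(\vec\xi\res|u_s|)$ for every sample
$\vec\xi$ for $u_t$.
\end{enumerate}
\end{dfn}

Let $\bS$ be the resulting preorder. It contains the scheme of depth $0$ given by
the trivial condition of $\bP$.

\begin{lem}\label{lem:instances}
Any two instances of a scheme are $\equiv_\theta$-equivalent. If $c'\leq c$, then
some instance of $c'$ extends some instance of $c$.
\end{lem}

\begin{proof}
The function $\vec\xi\mapsto\tp_\theta(s,\pi_s(\vec\xi))$ is simple and takes
values in $L_\iota$, so the first assertion follows from \eqref{eq:constant}. For
the second, choose a spread sample for each $u_s$, extend it to a sample for each
$u_t$ with $t\supseteq s$, and apply clause 4.
\end{proof}

For a sentence $\varphi\in L_\theta$, put $c\Vdash\varphi$ if some instance of
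$c$ forces $\varphi$. By Lemmas~\ref{lem:invariance} and~\ref{lem:instances}, it
is equivalent to ask that every instance does.

The next lemma is the key step. An extension in $\bD$ is found for one choice of
samples, and its part above $s$ may well depend on the samples used on other
branches. Types let us remove this dependence.

\begin{lem}\label{lem:realise}
Let $c$ be a scheme and $\varphi\in L_\theta$. If some extension of an instance
of $c$ forces $\varphi$, then some scheme $c'\leq c$ forces $\varphi$.
\end{lem}

\begin{proof}
Use the notation of Definition~\ref{dfn:scheme} for $c$. Let
$e=(m,f',\langle q_t\mid t\in2^m\rangle)$ extend an instance of $c$ and force
$\varphi$, and let $\gamma<\theta$ be the rank of $\varphi$. The scheme $c'$ will
have depth $m$ and function $f'$.

Fix $s\in2^k$. The part of $e$ above $s$ realises a tuple $T_s$ with first
coordinate $\gamma$. By Lemma~\ref{lem:instances},
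$T_s\in\tp_\theta(s,\pi_s(\vec\xi))$ for every sample $\vec\xi$ for $u_s$. Let
$\langle\rho_t(\vec\xi)\mid s\subseteq t\in2^m\rangle$ be the sequence of
conditions in the $<_L$-least local extension of $(s,\pi_s(\vec\xi))$ realising
$T_s$. We read this as a definition in $L$ on all tuples of ordinals below
$\kappa_N$, with a default value where it does not apply. Since
$T_s\in L_\iota$, each $\rho_t$ is simple.

Now fix $t\in2^m$ extending $s$, and let $\vec\xi$ be a sample for $u_t$. The
condition $\rho_t(\vec\xi\res|u_s|)$ forces that $\dot f$ agrees with $f'$ along
$t$. So it forces that $u_t$ is consistent with $\dot\tau$, and hence that
$\dot O(u_t\res j,\vec\xi\res j)$ is defined for every odd $j<|u_t|$.

Starting from this condition, go through the odd $j$ with $|u_s|<j<|u_t|$ in
increasing order. At step $j$, pass to the $<_L$-least extension which decides
$\dot O(u_t\res j,\vec\xi\res j)$. The condition reached at this step, and the
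value decided, are simple functions of $\vec\xi\res j$ alone. Let
$o'_{t,j}(\vec\xi\res j)$ be the value, and let $\pi'_t(\vec\xi)$ be the final
condition. For odd $j<|u_s|$, put $o'_{t,j}=o_{s,j}$. This defines a scheme
$c'\leq c$.

Finally, choose a spread sample $\vec\xi_s$ for each $u_s$, and put
\[
e'=\bigl(m,f',\langle\rho_t(\vec\xi_{t\res k})\mid t\in2^m\rangle\bigr).
\]
By the choice of the $T_s$ we have $e'\equiv_\gamma e$, so $e'\Vdash\varphi$ by
Lemma~\ref{lem:invariance}. Extending each $\vec\xi_s$ to samples for the $u_t$
with $t\supseteq s$ gives an instance of $c'$ below $e'$. Hence
$c'\Vdash\varphi$.
\end{proof}

\subsection{The Limit Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Clause 1 follows from Lemma~\ref{lem:instances}. For clause 2, if
$c\Vdash\neg\varphi$ then every $c'\leq c$ forces $\neg\varphi$, and so does not
force $\varphi$. If $c\nVdash\neg\varphi$, then an extension of an instance of
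$c$ forces $\varphi$, and Lemma~\ref{lem:realise} applies. Clause 3 holds because
each instance of $c$ is an element of $L$, and the forcing relation for $\bD$ is
defined in $L$.

Let $\langle c_l\rangle$ be as in clause 4, and let $c_l$ have depth $k_l$ and
function $f_l$. For each non-empty $a$, no condition of $\bD$ forces
$\neg\bigvee_i[a\mapsto i]$, since conditions can be extended to any depth. So
some $c_l$ forces $\bigvee_i[a\mapsto i]$, and it follows that the $k_l$ are
unbounded. Put $f=\bigcup_lf_l$ and $\tau(a)=f(a^*)$.

We check by induction that a sentence is true of $\tau$ exactly when some $c_l$
forces it. This is clear for atomic sentences and disjunctions. For each
$\varphi$, exactly one of $\varphi$ and $\neg\varphi$ is forced by some $c_l$,
which gives the case of negation.

It remains to see that $\tau$ is winning. Let $x$ be a play consistent with
$\tau$, let $b\in2^\omega$ be the binary code of $I$'s moves in $x$, and put
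$s_l=b\res k_l$. The positions $u_{s_l}$ are initial segments of $x$ of unbounded
length. By clause 3 of Definition~\ref{dfn:scheme}, for each odd $j$ the function
$o_{s_l,j}$ of the scheme $c_l$ is the same for all $l$ with $j<|u_{s_l}|$. Call
it $o_j$.

Let $\vec\xi$ be a sample for $u_{s_l}$. The condition $\pi_{s_l}(\vec\xi)$
forces that $u_{s_l}$ is consistent with $\dot\tau$, and that the ordinals
$o_j(\vec\xi\res j)$ are the corresponding values of the certificate $\dot O$.
Legality is absolute, so these ordinals are legal for $u_{s_l}$. Thus
Lemma~\ref{lem:integration} applies with $P=II$. Either $x$ lies in every
$A_\beta$ or the least $\beta$ with $x\notin A_\beta$ is even, and so $II$ wins
$x$.
\end{proof}

\section{Individual Basis Results}\label{sec:individual}

By Lemma~\ref{lem:normal} and Martin's determinacy theorem, we may assume in each
avoidance argument that $II$ is the player with a winning strategy. Clauses 1 and
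2 of Theorem~\ref{thm:forcing} allow us to build a descending sequence in $\bS$
which decides each of the countably many sentences in $L_\theta$. We are free to
interleave countably many further steps.

\subsection{Avoiding Non-constructible Reals}

Given $\theta$, take $\theta'$ as in Lemma~\ref{lem:ramified} and apply
Theorem~\ref{thm:forcing} to $\theta'$. For each $z\in Z$ and each sequence of
sentences $\langle\varphi_j\mid j<\omega\rangle\in L_{\theta'}$, we add one step
to ensure that $z\neq\{j\mid\tau\vDash\varphi_j\}$.

Let $c$ be the current element of $\bS$. By clause 3, the set
\[
y=\{j\mid c\nVdash\neg\varphi_j\}
\]
is constructible, so $y\neq z$. If there is $j\in y\setminus z$, pass by clause 2
to some $c'\leq c$ forcing $\varphi_j$. Otherwise there is $j\in z\setminus y$,
and $c$ already forces $\neg\varphi_j$. In both cases clause 4 shows that the
requirement is met. The resulting winning strategy has
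$L_\theta[\tau]\cap Z=\varnothing$, which is part 1 of Theorem~\ref{thm:main}.

\subsection{The Universal Analytic Game}

The lower bound in part 2 is contained in the known proofs of Harrington's
theorem \cite{Harrington,Sami}. We include a short argument.

\begin{lem}\label{lem:lower}
There is a $\Sigma^1_1$ game every winning strategy for which computes every
constructible real.
\end{lem}

\begin{proof}
Let $A$ be the set of $x$ such that every real in $L_{\omega_1^x}$ is recursive
in $x$. It is Turing invariant. It is $\Sigma^1_1$, since it says that for each
$x$-recursive linear order, either the order is ill-founded or there is a code
for the corresponding level of $L$ all of whose reals are recursive in $x$.

Given $y$, the reals which compute $y$ and every real in $L_{\omega_1^y}$ form a
non-empty $\Sigma^1_1(y)$ set. By Gandy's basis theorem this set has a member $x$
with $\omega_1^x=\omega_1^y$, and then $x\in A$. So the complement of $A$
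contains no cone, and $II$ has no winning strategy in the game with payoff $A$.
If $\tau$ is a winning strategy for $I$, then every $x\geq_T\tau$ lies in $A$,
because $x$ is Turing equivalent to the play in which $II$ plays $x$ against
$\tau$.

Suppose that $a\in L$ and $a\nleq_T\tau$. Let $w\in2^\omega$ code a countable
ordinal $\beta$ with $a\in L_\beta$. Build $g\in2^\omega$ by finite extensions,
as in Friedberg's jump inversion theorem. At stage $e$, if the current string has
two extensions on which the $e$th functional, with additional oracle $\tau$, gives
conflicting values, take the first such pair and move to the first member whose
value disagrees with $a$. Then append $w(e)$.

Put $x=\tau\oplus g$. We have $a\nleq_Tx$, since a total function computed by a
functional with no such pair is recursive in $\tau$. The construction can be
retraced from $g$ and $\tau'$, so $w\leq_Tx'$ and $\beta<\omega_1^x$. This
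contradicts $x\in A$.
\end{proof}

A winning strategy for the universal analytic game computes one for the game of
Lemma~\ref{lem:lower}, so it computes every constructible real. Conversely, part
1 shows that each non-constructible real is avoided by some winning strategy.
Finally, take any winning strategy $\tau$ and apply part 1 with $Z$ the set of
non-constructible reals in $L_\theta[\tau]$. This gives the required $\tau'$ and
completes part 2.

\subsection{All Levels at Once}

\begin{lem}\label{lem:relative}
Let $W$ be a countable set of reals, and suppose that $z\nleq_Tw\oplus a$ for all
$w\in W$ and all constructible reals $a$. Then every $\cD$-game has a winning
strategy $\tau$ such that $z\nleq_Tw\oplus\tau$ for all $w\in W$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:forcing} with $\theta=\omega+\omega$. For a finite partial
strategy $g$, let $\varphi_g$ be the finite sentence expressing
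$g\subseteq\tau$. We add a step for each $w\in W$ and each Turing functional
$\Psi$. Given the current $c$, put
\[
Q=\{g\mid c\nVdash\neg\varphi_g\}.
\]
This set is constructible, and it contains every finite part of the final
strategy $\tau$.

If $\Psi^{w\oplus g}(j)$ converges to a value other than $z(j)$ for some $g\in Q$
and some $j$, pass to $c'\leq c$ forcing $\varphi_g$. Otherwise do nothing. In
the second case, if $\Psi^{w\oplus\tau}$ were equal to $z$, we could compute
$z(j)$ from $w\oplus Q$ by searching for $g\in Q$ with $\Psi^{w\oplus g}(j)$
convergent. This contradicts the hypothesis.
\end{proof}

Enumerate the $\cD$-games as $G_0,G_1,\dots$. We construct reals
$w_0\leq_Tw_1\leq_T\cdots$ such that $\zs\nleq_Tw_n\oplus a$ for all $a\in L$.
Let $w_0$ be recursive. Given $w_n$, apply Lemma~\ref{lem:relative} to $G_n$,
with $z=\zs$ and the countable set $W=\{w_n\oplus a\mid a\in L\cap2^\omega\}$.
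If $\tau$ is the strategy obtained, put $w_{n+1}=w_n\oplus\tau$.

By Spector's exact pair theorem \cite{Spector}, there are reals $x$ and $y$, each
computing every $w_n$, such that anything computable from both is computable from
some $w_n$. At least one of $x$ and $y$ does not compute $\zs$. This proves part
3.

\subsection{The Level $\omega^2$}

Consider the game in which $I$ names an index for a $\cD$-game, $II$ chooses a
side, and they then play that game. Padding each witnessing sequence to length
$\omega^2$ shows that the payoff is $\omega^2\dP$. Since all $\cD$-games are
determined, $II$ has a winning strategy. Any such strategy uniformly computes
winning strategies for all $\cD$-games, and so computes $\zs$ by Martin's
theorem. This is part 4, and Theorem~\ref{thm:main} is proved.

\section{Conclusions and Open Questions}

For the universal analytic game, the information common to all winning strategies
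is exactly the set of constructible reals. This is so whether we measure
information by Turing reducibility or by constructibility in a fixed countable
number of steps. Each strategy constructs $\zs$, but no Borel map with a
constructible code extracts $\zs$ from all of them. Within the difference
hierarchy, $\omega^2$ is the first level at which a single game can force its
winning strategies to compute $\zs$.

Two questions remain. The first is whether there is a winning strategy $\tau$ for
the universal analytic game such that $\zs$ is not hyperarithmetic in $\tau$. Our
proof does not give this: the ordinal $\theta$ is fixed before $\tau$ is built,
and nothing in the construction keeps $\omega_1^\tau$ from exceeding it.

The second concerns the levels below $\omega^2$. Theorem~\ref{thm:main} does not
distinguish between them. Does every winning strategy for the universal analytic
game compute a winning strategy for each individual $\cD$-game? By part 1 and
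Martin's theorem, it cannot always do so uniformly. The question is a
recursion-theoretic counterpart of the problem, recalled in \cite{Manthe}, of
deriving the determinacy of $\cD$ from analytic determinacy without passing
through $\zs$.

\end{document}
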